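\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\dd}{\mathbf d}
\newcommand{\ve}{\varepsilon}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\UC}{\operatorname{UC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Multi-type invariant measures via quasiconvexity]{Scaling limit of multi-type invariant measures via quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Busani, Sepp\"al\"ainen and Sorensen proved that the Busemann functions and multi-type invariant measures of six solvable last-passage percolation models converge to the stationary horizon. We give a short proof of this theorem and of their general convergence criterion for last-passage models. It rests on the observation that a height profile minus a point-to-point passage time is quasiconvex in the spatial variable. Given convergence of the passage times to the directed landscape, this property and the slopes of the profiles determine their joint limit. No exit point estimate is needed for the six models, and neither the invariance nor the uniqueness of the stationary horizon under the KPZ fixed point is used.
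\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Growth models and their universal limits}
Planar last-passage percolation (LPP) is a basic example of random growth in the Kardar--Parisi--Zhang (KPZ) class. For the exactly solvable models, the rescaled passage times converge to the \emph{directed landscape} (DL) \cite{DOV,DV}. Each of these models also has a family of invariant height profiles, indexed by slope. Profiles of several slopes can be evolved in one environment, and a joint law preserved by this evolution is called a \emph{multi-type invariant measure}. Busemann functions are the standard source of such measures.

\subsection{Stationary horizon}
The expected universal limit of multi-type invariant measures is the \emph{stationary horizon} (SH), a coupling $\{G_\mu\}_{\mu\in\R}$ of Brownian motions of all drifts. Busani \cite{Bus} obtained it as the limit of the Busemann process of exponential LPP. Sepp\"al\"ainen and Sorensen \cite{SS} found it independently in Brownian LPP (BLPP). In \cite{BSS24} it was shown to be the unique multi-type invariant measure of the KPZ fixed point with prescribed slopes. Convergence to the SH is also known for the TASEP speed process \cite{BSS22}, the KPZ equation \cite{GRASS} and ASEP \cite{ACH}. Half-space analogues appear in \cite{DZ26,Chen}.

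The subject of this paper is the following theorem of Busani, Sepp\"al\"ainen and Sorensen \cite[Theorem 1.1]{BSS}. Its precise form is Theorem \ref{thm:six} below.

\begin{theorem}\label{thm:main}
Consider Poisson, exponential, geometric or Brownian LPP, the Poisson lines model, or the Sepp\"al\"ainen--Johansson {\rm(}SJ{\rm)} model. Scale around any direction in which the shape function is curved. Then finite families of Busemann functions, or of jointly invariant profiles, converge in law to the corresponding finite-dimensional projections of the SH.
\end{theorem}

The proof in \cite{BSS} shows that every subsequential limit is invariant for the KPZ fixed point, and then quotes the uniqueness theorem of \cite{BSS24}. To pass to the limit in the variational formula, it needs tightness of exit points. This is proved model by model, through Burke theorems and exact moment generating functions, and it takes up much of that paper.

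\subsection{Our contributions}
Our proof never takes a limit of the variational formula. It keeps only one consequence of that formula: if $H$ is a height profile at time $t$, and $S(x,y)$ is the passage time from $(x,0)$ to $(y,t)$, then
\[
g(y)=H(y)-S(x,y)\quad\text{is \emph{quasiconvex}:}\qquad g(v)\le g(u)\vee g(w)\quad\text{for } u\le v\le w.
\]
Suppose $H$ has slope $2\mu$ and $S(x,y)\approx-(x-y)^2/t$. For $x=(\mu+\ve)t$, the law of large numbers gives $g(\ve t)<g(0)$, so $g$ is nonincreasing to the left of the origin. For $x=(\mu-\ve)t$ the reverse holds. The same comparisons trap the increments of $H$ between those of $S((\mu-\ve)t,\cdot)$ and $S((\mu+\ve)t,\cdot)$, whose means differ by $O(\ve)$. Thus each profile is close to a function of $S$ alone, and the joint limit cannot depend on the model. The recursion defining the SH is itself a step of BLPP, so the common limit is the SH.

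The proof of Theorem \ref{thm:main} consists of Lemma \ref{lem:qc}, Theorem \ref{thm:gen}, and the verification in Section \ref{sec:verify}, which is the same for all six models. It shares three inputs with \cite{BSS}: convergence of passage times to the DL, the existence and marginal laws of Busemann functions, and Donsker's theorem. About the limit objects it uses only the one-point law of the DL and the definition of the SH.

We also recover the general LPP criterion \cite[Theorem 2.3]{BSS} in full, as Theorem \ref{thm:BSS}. The separate results of \cite{BSS} (tail bounds for exit points, existence of invariant measures, and the abstract Theorem 2.4 there) are neither used nor reproved.

Several ingredients have precedents. Comparison of increments by path crossing is classical \cite{AW}. Trapping increments between two nearby slopes is the method of \cite{CP15,GRAS,BBS}. In those works stationary profiles trap point-to-point profiles, and one needs to control exit points. We exchange the two roles and replace that control by quasiconvexity. Lemma \ref{lem:qc} is an elementary one-dimensional form of what is known in optimal transport as Loeper's maximum principle \cite{Loe}. The function of $S$ that appears above approximates the Busemann function of the DL studied in \cite{RV,BSS24}. The use of BLPP to connect the SH with the DL goes back to \cite{Sor}.

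\subsection{Notation and conventions}
We write $\N=\{1,2,\dots\}$, and use $\deq$ and $\Rightarrow$ for equality and convergence in law. Convergence of finite-dimensional distributions is abbreviated f.d.d. Brownian motions and random walks are two-sided and vanish at $0$. The space $\UC$ consists of upper semicontinuous functions bounded above by $a+b|x|$ for some $a,b$. Convergence in $\UC$ means local Hausdorff convergence of hypographs, with common constants $a,b$. Locally uniform convergence to a continuous function implies local convergence of hypographs.

\subsection{Organization of the paper}
Section \ref{sec:general} recalls the limit objects and proves the general theorems. Section \ref{sec:solvable} treats the six models and does not depend on Section \ref{sec:criterion}.

\section{The limit objects and general limit theorems}\label{sec:general}

\subsection{Directed landscape and the stationary horizon}
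Let $A\subseteq\R$. A kernel $S:A^2\to\R\cup\{-\infty\}$ satisfies the \emph{quadrangle inequality} if
\begin{equation}\label{quad}
S(x,y')+S(x',y)\le S(x,y)+S(x',y')\qquad\text{whenever } x\le x' \text{ and } y\le y'.
\end{equation}
This holds for planar last-passage times between two horizontal lines. Indeed, a path from $x$ to $y'$ must meet a path from $x'$ to $y$, and exchanging their continuations at a common point preserves the total weight. If one of these paths does not exist, the left side is $-\infty$.

Write $\Ll_t(x,y)=\Ll(x,0;y,t)$ for the DL between times $0$ and $t$. It is a continuous random function. We use two facts from \cite[Theorem 1.5 and Section 10]{DOV}.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} For fixed $x,y$ we have $\Ll_t(x,y)\deq t^{1/3}\xi-(x-y)^2/t$, where $\xi$ has the GUE Tracy--Widom law. In particular $\xi$ is integrable.
\item\label{L2} Fix $t\in\N$. Let $B_0,\dots,B_{tN}$ be independent Brownian motions with diffusivity $\sqrt2$ and drift $-2N^{1/3}$, and set
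\[
D_N(x,y)=\sup_{x=z_0\le\dots\le z_{tN+1}=y}\ \sum_{j=0}^{tN}\bigl(B_j(z_{j+1})-B_j(z_j)\bigr).
\]
Then $D_N(x-\tfrac12tN^{1/3},y)-tN^{2/3}$ converges to $\Ll_t(x,y)$ in f.d.d.\ as $N\to\infty$.
\end{enumerate}
Since $D_N$ satisfies \eqref{quad}, so does $\Ll_t$.

The finite-dimensional laws of the SH are defined recursively \cite{Bus,SS,BSS24}. Each $G_\mu$ is a Brownian motion with diffusivity $\sqrt2$ and drift $2\mu$. Put
\[
\Phi(f,g)(y)=\sup_{x\le y}\{g(x)+f(y)-f(x)\}-\sup_{x\le0}\{g(x)-f(x)\}.
\]
If $\nu<\mu_1<\dots<\mu_k$, and $B\deq G_\nu$ is independent of $G$, then
\begin{equation}\label{SH}
(G_\nu,G_{\mu_1},\dots,G_{\mu_k})\deq\bigl(B,\Phi(B,G_{\mu_1}),\dots,\Phi(B,G_{\mu_k})\bigr).
\end{equation}
From now on we fix $\mu_1<\dots<\mu_k$ and write $G_{\bar\mu}=(G_{\mu_1},\dots,G_{\mu_k})$.

\subsection{General convergence criterion}

\begin{lemma}\label{lem:qc}
Let $S$ satisfy \eqref{quad}, let $\phi:A\to\R\cup\{-\infty\}$, and put $h(y)=\sup_{z}\{\phi(z)+S(z,y)\}$. Then for each $x$, the function $g=h-S(x,\cdot)$ is quasiconvex on the set where $S(x,\cdot)$ is finite.
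\end{lemma}

\begin{proof}
Take $u\le v\le w$ in this set. By \eqref{quad},
\[
S(z,v)-S(x,v)\le
\begin{cases}
S(z,u)-S(x,u)&\text{if } z\le x,\\
S(z,w)-S(x,w)&\text{if } z\ge x.
\end{cases}
\]
Add $\phi(z)$ and take the supremum over $z$ to get $g(v)\le g(u)\vee g(w)$.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $H^N=(H^N_1,\dots,H^N_k)$ be random vectors of functions $\R\to\R$ that vanish at $0$. Assume the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} {\rm(Slopes)} For each $i$ and $\delta>0$,
\[
\lim_{|y|\to\infty}\limsup_{N\to\infty}\Pp\bigl(|H^N_i(y)/y-2\mu_i|>\delta\bigr)=0.
\]
\item\label{b} {\rm(Asymptotic quasiconvexity)} For each $t\in\N$, the vectors $H^N$ can be coupled with random kernels $S^N_t:\R^2\to\R\cup\{-\infty\}$ that converge to $\Ll_t$ in f.d.d., so that for all $i$, $x$, $u<v<w$ and $\delta>0$, the function $g=H_i^N-S_t^N(x,\cdot)$ satisfies
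\[
\lim_{N\to\infty}\Pp\bigl(g(v)\le (g(u)\vee g(w))+\delta\bigr)=1.
\]
\end{enumerate}
Then $H^N$ converges to $G_{\bar\mu}$ in f.d.d.
\end{theorem}

\begin{proof}
Put $W^N_t(\theta,y)=S^N_t(\theta t,y)-S^N_t(\theta t,0)$, and define $W_t$ in the same way from $\Ll_t$. Limits are taken first as $N\to\infty$ and then as $t\to\infty$. ``With high probability'' means with probability tending to one in this order. For each $t$ we evaluate $S^N_t$ at only finitely many points, so we may disregard the event that one of these values is $-\infty$.

\smallskip
\emph{Step 1: trapping the profile.} Fix $i$ and drop it from the notation. Fix $y\ne0$ and $\ve>0$, and set
\[
g_\pm=H^N-W^N_t(\mu\pm\ve,\cdot),\qquad\text{so that}\quad g_\pm(0)=0.
\]
By \ref{a} and \ref{L1}, in probability,
\[
t^{-1}g_\pm(\pm\ve t)\longrightarrow\pm2\mu\ve+\mu^2-(\mu\pm\ve)^2=-\ve^2.
\]
Hence with high probability $g_+(\ve t)<-\ve$ and $g_-(-\ve t)<-\ve$. Suppose $y>0$. Apply \ref{b} to the triples $0<y<\ve t$ and $-\ve t<0<y$. With high probability,
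\[
g_+(y)\le\bigl(0\vee g_+(\ve t)\bigr)+\ve
\qquad\text{and}\qquad
0\le\bigl(g_-(-\ve t)\vee g_-(y)\bigr)+\ve .
\]
Therefore $g_+(y)\le\ve$ and $g_-(y)\ge-\ve$. If $y<0$, the triples $-\ve t<y<0$ and $y<0<\ve t$ give $g_-(y)\le\ve$ and $g_+(y)\ge-\ve$ in the same way. In both cases, with high probability,
\begin{equation}\label{trap}
|H^N(y)-W^N_t(\mu,y)|\le\ve+\sum_{\pm}\bigl|W^N_t(\mu\pm\ve,y)-W^N_t(\mu,y)\bigr|.
\end{equation}

\smallskip
\emph{Step 2: closing the gap.} As $N\to\infty$, the sum in \eqref{trap} converges in law to the same sum for $W_t$. By \eqref{quad}, $W_t(\theta,y)$ is monotone in $\theta$. By \ref{L1}, its mean is $2\theta y-y^2/t$. So the limiting sum has mean exactly $4\ve|y|$, for every $t$. Thus
\[
\limsup_{t\to\infty}\limsup_{N\to\infty}\E\bigl[1\wedge|H^N(y)-W^N_t(\mu,y)|\bigr]\le\ve+4\ve|y|,
\]
and the left side is zero because $\ve$ is arbitrary. This holds for every $i$ and $y$, with the same kernels $S^N_t$. Let $F$ be a bounded Lipschitz function of finitely many values of a $k$-tuple of functions. It follows that
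\begin{equation}\label{univ}
\lim_{t\to\infty}\limsup_{N\to\infty}\bigl|\E F(H^N)-m_t\bigr|=0,
\qquad\text{where } m_t=\E F\bigl(W_t(\mu_1,\cdot),\dots,W_t(\mu_k,\cdot)\bigr).
\end{equation}

\smallskip
\emph{Step 3: identifying the limit.} We claim that the constant sequence $H^N=G_{\bar\mu}$ satisfies the hypotheses. Condition \ref{a} is clear. For \ref{b}, take $N$ so large that $\nu=-N^{1/3}<\mu_1$. Deleting the first coordinate in \eqref{SH} shows that applying $\Phi(B,\cdot)$ to every coordinate preserves the law of $G_{\bar\mu}$. Do this successively with the Brownian motions $B_0,\dots,B_{tN}$ of \ref{L2}, taken independent of $G$. The result is
\[
G_{\bar\mu}\deq\bigl(h_i-h_i(0)\bigr)_{1\le i\le k},
\qquad h_i(y)=\sup_x\{G_{\mu_i}(x)+D_N(x,y)\}.
\]
Now Lemma \ref{lem:qc} and \ref{L2} give \ref{b}.

Applied to this sequence, \eqref{univ} says that $m_t\to\E F(G_{\bar\mu})$. Applied to the original sequence, it then gives $\E F(H^N)\to\E F(G_{\bar\mu})$.
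\end{proof}

\begin{remark}
Condition \ref{b} is not tied to zero temperature. If $S$ satisfies \eqref{quad} and $h(y)=\log\int e^{\phi(z)+S(z,y)}\,dz$, the proof of Lemma \ref{lem:qc} gives $e^{g(v)}\le e^{g(u)}+e^{g(w)}$. So $g$ is quasiconvex up to an error $\log2$, which vanishes under KPZ scaling.
\end{remark}

\subsection{Scaling of last-passage models}\label{sec:scaling}
Let each of $A$ and $T$ be $\Z$ or $\R$, and let $\dd:(A\times T)^2\to\R\cup\{-\infty\}$ be a random function. The height evolved from initial data $f$ is
\[
h(n,y;f)=\sup_{x\in A}\{f(x)+\dd(x,0;y,n)\}.
\]
Fix constants $\rho,\alpha,\beta,\tau,\chi>0$, and put $\ell_N=\tau N^{2/3}$. For $t\in\N$, let $c_N$ be $t\rho N$ rounded down into $A$. Let $\hat y$ be $y$ rounded down into $\ell_N^{-1}A$. There is no rounding when $A=\R$. Define
\begin{equation}\label{scale}
\iota_Nf(y)=\frac{f(\ell_Ny)-\beta\ell_Ny}{\chi N^{1/3}},\qquad
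S^N_t(x,y)=\frac{\dd(\ell_N\hat x,0;\,c_N+\ell_N\hat y,tN)-\alpha tN-\beta\ell_N(\hat y-\hat x)}{\chi N^{1/3}},
\end{equation}
where $f$ is linearly interpolated if $A=\Z$. Moving an endpoint by one lattice site does not affect locally uniform convergence of $S_t^N$ to $\Ll_t$, so the choice of rounding is immaterial.

\subsection{The criterion with tight exit points}\label{sec:criterion}
The next statement is \cite[Theorem 2.3]{BSS}, with the hypotheses imposed only at integer times. It does not assume that $\dd$ satisfies \eqref{quad}.

\begin{theorem}\label{thm:BSS}
Suppose that for each $t\in\N$, copies of $\dd$ {\rm(}one for each $N${\rm)} can be coupled with $\Ll$ so that $S^N_t\to\Ll_t$ locally uniformly. Let $f^N=(f^N_1,\dots,f^N_k)$ vanish at $0$ and be independent of the passage times above level $0$. Put $H^N_i=\iota_Nf^N_i$, and assume the following.
\begin{enumerate}[label={\rm(\arabic*)}]
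\item\label{c1} {\rm(Marginal convergence)} $H^N_i\Rightarrow G_{\mu_i}$ in $\UC$ for each $i$.
\item\label{c2} {\rm(Joint invariance)} $\bigl(h(n,x+\cdot\,;f^N_i)-h(n,x;f^N_i)\bigr)_{1\le i\le k}\deq f^N$ for all $x\in A$ and $n\in\N$.
\item\label{c3} {\rm(Tight exit points)} Fix any $i$, $t\in\N$ and $a>0$. With probability tending to one as $N\to\infty$ and then $M\to\infty$, the suprema defining $h(tN,y;f^N_i)$ for $|y-c_N|\le aN^{2/3}$ can all be restricted to $|x|\le MN^{2/3}$.
\end{enumerate}
Then $H^N\Rightarrow G_{\bar\mu}$ in $\UC^k$.
\end{theorem}

\begin{proof}
Fix $t$. By \ref{c2} with $(x,n)=(c_N,tN)$, we may realize $H^N$ so that
\begin{equation}\label{rep}
H^N_i(\hat y)=\sup_{x}\{\phi^N_i(x)+S^N_t(x,y)\},
\end{equation}
where $\phi_i^N$ is the rescaled initial data plus a random constant. Let $a,\eta>0$. By \ref{c3} and the convergence of $S_t^N$, there is an $M$ such that for all large $N$, with probability at least $1-\eta$, the function \eqref{rep} is within $\eta$ on $[-a,a]$ of
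\[
K(y)=\sup_{|x|\le M}\{\phi^N_i(x)+\Ll_t(x,y)\}.
\]
The modulus of continuity of $K$ on $[-a,a]$ is at most that of $\Ll_t$ on $[-M,M]\times[-a,a]$. Hence $H^N$ is asymptotically equicontinuous in probability, and in particular $H_i^N(\hat y)-H_i^N(y)\to0$ in probability. Lemma \ref{lem:qc} applied to $K$ now gives \ref{b}, with $\Ll_t$ itself as the kernel.

By equicontinuity, every subsequence of $H^N$ has a further subsequence that converges in law, locally uniformly, to a continuous process. By \ref{c1}, the $i$th marginal of this process has the law of $G_{\mu_i}$. So \ref{a} holds, and Theorem \ref{thm:gen} identifies the process as $G_{\bar\mu}$. Finally, \ref{c1} makes $H^N$ tight in $\UC^k$, and we have identified its only possible limit.
\end{proof}

\begin{remark}
Suppose $\dd$ satisfies \eqref{quad} and the convergence in \ref{c1} is also locally uniform. Then \ref{c3} can be omitted, because Lemma \ref{lem:qc} applies directly to \eqref{rep}.
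\end{remark}

\section{Stationary horizon limits in solvable models}\label{sec:solvable}

\subsection{The models and their parameters}
In each model, $\dd(p;q)$ is the largest weight of an up-right path from $p$ to $q$, or $-\infty$ if there is no such path. The weights are as follows.
\begin{itemize}
\item \emph{Poisson LPP}, on $\R\times\R$. A path collects the points of a rate one planar Poisson process that lie on it, other than its starting point.
\item \emph{Poisson lines and BLPP}, on $\R\times\Z$. The segment $[x,y]\times\{j\}$ has weight $F_j(y)-F_j(x)$. The $F_j$ are independent rate one Poisson counting processes or standard Brownian motions, respectively. Vertical steps have weight $0$.
\item \emph{SJ model}, on $\Z^2$. Horizontal edges have i.i.d.\ Bernoulli$(p)$ weights and vertical edges have weight $0$. Thus $\dd$ is the horizontal displacement minus the usual SJ first-passage time with parameter $1-p$.
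\item \emph{Exponential and geometric LPP}, on $\Z^2$. The vertex weights are i.i.d., either exponential with mean $1$ or geometric on $\{0,1,\dots\}$ with mean $\gamma$.
\end{itemize}
All six models are translation invariant in law and satisfy \eqref{quad}.

The table lists the shape function $\alpha(\rho)$ in direction $(\rho,1)$. It also lists the stationary profile with mean $b$ per unit length, which we call the \emph{$b$-walk}, and its variance $v(b)$ per unit length.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Model & $\alpha(\rho)$ & $b$-walk & $v(b)$\\ \hline
Poisson LPP & $2\sqrt\rho$ & Poisson process & $b$\\
Poisson lines & $\rho+2\sqrt\rho$ & Poisson process & $b$\\
SJ & $p(\rho-1)+2\sqrt{p(1-p)\rho}$ & i.i.d.\ Bernoulli steps & $b(1-b)$\\
Exponential & $(1+\sqrt\rho)^2$ & i.i.d.\ exponential steps & $b^2$\\
Geometric & $\gamma(1+\rho)+2\sqrt{\gamma(1+\gamma)\rho}$ & i.i.d.\ geometric steps & $b(1+b)$\\
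BLPP & $2\sqrt\rho$ & Brownian motion with drift & $1$\\ \hline
\end{tabular}
\end{center}
Fix $\rho>0$. In the SJ model we require $\rho>p/(1-p)$, which is the curved part of the shape. Define the positive constants in \eqref{scale} by
\begin{equation}\label{param}
\alpha=\alpha(\rho),\qquad\beta=\alpha'(\rho),\qquad\chi/\tau^2=-\tfrac12\alpha''(\rho),\qquad\tau\,v(\beta)=2\chi^2 .
\end{equation}
These give $\chi^3=v(\beta)^2/(2|\alpha''(\rho)|)$. Substitution shows that they are the constants tabulated before \cite[Theorem 1.7]{DV}, after the change from first to last passage in the SJ model. They are also the constants of \cite{BSS}, apart from misprints there in the SJ and geometric cases.

We quote two known results, both of which are also inputs in \cite{BSS}.
\begin{enumerate}[label={\rm(M\arabic*)}]
\item\label{M1} In each of the six models and for each $t\in\N$, $S^N_t\to\Ll_t$ in f.d.d. In fact, at fixed times the convergence in law is locally uniform. See \cite[Theorems 1.7 and 1.14]{DV} and the discussion in \cite[Section 3.1]{BSS}.
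\item\label{M2} Consider Poisson \cite{CP12}, exponential or geometric \cite{GRAS}, or Brownian \cite{ARAS} LPP. Let $r>0$ and $b=\alpha'(r)$, and let $p_m$ be the point $(-rm,-m)$, rounded if necessary. The Busemann limit
\[
\mathcal B^b(y)=\lim_{m\to\infty}\bigl[\dd(p_m;y,0)-\dd(p_m;0,0)\bigr],\qquad y\in A,
\]
exists almost surely, and $\mathcal B^b$ is a $b$-walk.
\end{enumerate}

\subsection{Convergence to the SH}\label{sec:verify}

\begin{theorem}\label{thm:six}
Fix one of the six models and a direction $\rho$ as above. Put $b^N_i=\beta+2\mu_i\chi\tau^{-1}N^{-1/3}$. For all large $N$, let $f^N=(f_1^N,\dots,f^N_k)$ be of one of the following two kinds.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{i} {\rm(Busemann functions)} $f^N_i=\mathcal B^{b^N_i}$ for each $i$, in a model covered by \ref{M2}.
\item\label{ii} {\rm(Any jointly invariant measure)} Each $f^N_i$ is a $b^N_i$-walk, and when $f^N$ is taken independent of $\dd$,
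\[
\bigl(h(n,\cdot\,;f^N_i)-h(n,0;f^N_i)\bigr)_{1\le i\le k}\deq f^N\qquad\text{for all } n\in\N.
\]
\end{enumerate}
Then $H^N=(\iota_Nf^N_i)_{1\le i\le k}$ converges in law to $G_{\bar\mu}$, both locally uniformly and in $\UC^k$. There is a coupling in which both convergences hold almost surely.
\end{theorem}

\begin{proof}
By \eqref{param}, $H^N_i(y)$ has mean $2\mu_iy$ and variance tending to $2|y|$. Unit increments of the walks have fourth moments bounded in $N$. So Donsker's theorem gives $H^N_i\Rightarrow G_{\mu_i}$ locally uniformly, for each $i$. In particular, \ref{a} holds.

To check \ref{b}, fix $t\in\N$. Translate both endpoints in the definition of $S^N_t$ by $-(c_N,tN)$, so that paths run from level $-tN$ to level $0$. This does not change the law of $S^N_t$, so \ref{M1} still applies. Consider functions of the form
\begin{equation}\label{form}
y\mapsto\sup_{z\in A}\{\psi(z)+\dd(z,-tN;y,0)\}.
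\end{equation}
In case \ref{ii}, start the evolution from level $-tN$. This realizes $f^N$ with every coordinate of the form \eqref{form}. In case \ref{i}, split each path where it first reaches level $-tN$. This shows that $\dd(p_m;y,0)-\dd(p_m;0,0)$ has the form \eqref{form} for all large $m$. Quasiconvexity survives pointwise limits, so in both cases Lemma \ref{lem:qc} shows that
\[
y\mapsto f^N_i(y)-\dd(z,-tN;y,0)\quad\text{is quasiconvex on } A\cap[z,\infty),\ \text{for each } z\in A.
\]
Take $z=\ell_N\hat x-c_N$ and rescale. The terms $\beta\ell_N\hat y$ in \eqref{scale} cancel. Hence $y\mapsto H^N_i(\hat y)-S^N_t(x,y)$ is quasiconvex on any given bounded interval once $N$ is large. Since $H^N_i(\hat y)-H^N_i(y)\to0$ in probability, \ref{b} follows.

Theorem \ref{thm:gen} now gives $H^N\to G_{\bar\mu}$ in f.d.d. Each coordinate is tight with a continuous limit, so the convergence is locally uniform.

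It remains to supply the common linear bound required in $\UC$. Kolmogorov's maximal inequality on dyadic intervals gives, uniformly in $N$ and $r\ge1$,
\[
\Pp\bigl(|H^N_i(y)-2\mu_iy|>|y|\text{ for some }|y|\ge r\bigr)\le C/r,
\]
and the same bound holds for $G_{\mu_i}$. Therefore $R_N=\max_i\sup_y\{|H^N_i(y)-2\mu_iy|-|y|\}$ converges in law, jointly with $H^N$, to a finite limit. Skorokhod's representation theorem gives a coupling in which, almost surely, $H^N\to G_{\bar\mu}$ locally uniformly and $\sup_NR_N<\infty$. In this coupling the convergence also holds in $\UC^k$.
\end{proof}

\begin{remark}
For BLPP, \cite{BSS} also records from \cite{SS} that the rescaled Busemann functions have exactly the law of $G_{\bar\mu}$ before any limit is taken. We have not used this identity.
\end{remark}

\end{document}
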